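\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1}}:}
\newcommand{\pr}{\noindent\underline{\textbf{Proof}}: }

\title{On the Optimal Regularity of Parabolic Systems of Variational Inequalities with Interconnected Obstacles and Different Diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

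\begin{document}
\maketitle

\begin{abstract}
We study the evolution of $N$ membranes which are obstacles for one another and are driven by different parabolic operators. The time derivative of the solution is always locally bounded. When the diffusion matrices are proportional, with arbitrary diffusivities, so is the contact force. For two membranes we then obtain the optimal $C^{1,1}$ estimate, in every dimension and without smallness condition. For constant coefficients and $C^{1,1}$ obstacles, proportionality is also necessary. Finally, we construct three membranes with different diffusivities whose Hessians are unbounded.
\end{abstract}

\section{Introduction}
We are concerned with the following system of variational inequalities with interconnected obstacles, for an unknown $u=(u_1,\dots,u_N)$ defined on a cylinder of $\R^n\times\R$:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
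u_i(x,t)\le u_j(x,t)+g_{ij}(x),\qquad (i,j)\in\cI;\\[1mm]
\sum_{i=1}^N(\cH_iu_i-f_i)(y_i-u_i)\ge0\quad\mbox{for all }y\in K(x),
\end{array}\right.
\end{equation}
where

\noindent (i) $\cI$ is a set of pairs of indices and $K(x)=\{y\in\R^N:\ y_i-y_j\le g_{ij}(x),\ (i,j)\in\cI\}$;

\noindent (ii) each component has its own parabolic operator
\[
\cH_i\phi=\alpha_i(x)\partial_t\phi-\dv(A_i(x)\nabla\phi).
\]
The vector $\mu=(\cH_iu_i-f_i)_{i\le N}$ is the contact force. The constraint $u_1\ge\dots\ge u_N$ gives the $N$ membranes problem. Bilateral obstacles are allowed as well, and they may touch each other.

When all the components obey the same operator, the problem is well understood. The stationary two membranes problem of Vergara Caffarelli \cite{VC} reduces to the obstacle problem for $u_1-u_2$, where one has the Lewy--Stampacchia bound on $\mu$ \cite{LS} and Frehse's $C^{1,1}$ estimate \cite{F}. Silvestre \cite{S} treated a common nonlinear operator. For $N$ membranes, $W^{2,p}$ estimates are due to Chipot and Vergara Caffarelli \cite{CV} (see also \cite{ARS}), and the $C^{1,1}$ estimate to Savin and Yu \cite{SY}. Rodrigues, Santos and Urbano \cite{RSU} extended the Lewy--Stampacchia inequalities to the evolution problem.

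The case of different operators was raised, for stationary solutions, by Caffarelli, De Silva and Savin \cite{CDS}. They prove H\"older continuity in general, and they reach the optimal regularity for certain pairs of operators of different orders. For two operators of the same order they leave it open. Caffarelli, Duque and Vivas \cite{CDV} solve a non-variational analogue for the two Pucci operators. The difficulty is that $u_1-u_2$ no longer solves a second order equation, and it is already present for two heat operators
\begin{equation}\label{heat}
\cH_1=\partial_t-d_1\Delta,\qquad \cH_2=\partial_t-d_2\Delta,\qquad 0<d_1<d_2.
\end{equation}
For instance $u_1=u_2=t+|x|^2/(n(d_1+d_2))$ solves the two membranes problem with $f=0$ and $\mu_1=(d_2-d_1)/(d_1+d_2)$. So the force is not controlled by the sources, as it is in \cite{LS,RSU}.

This paper answers three questions: (i) whether $\partial_tu$ and $\mu$ are bounded; (ii) for which pairs of constant coefficient operators Frehse's theorem survives, in the sense that $C^{1,1}$ obstacles give $C^{1,1}$ solutions; (iii) whether the answer depends on the number of membranes.

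We show that $\partial_tu$ is bounded for arbitrary operators, and that $\mu$ is bounded as soon as the matrices $A_i(x)$ are scalar multiples of each other. This condition puts no restriction on the ratios of the diffusivities. It covers (\ref{heat}), all isotropic heterogeneous media, and all operators in one space variable. Our main result, Theorem \ref{main}, is that under this condition two membranes have bounded Hessians in every dimension. For constant coefficients the condition is also necessary (Corollary \ref{iff}). With three membranes the result is false (Theorem \ref{three}). Both counterexamples use obstacles which are only $C^{1,1}$. Thus we do not decide the case of non-proportional matrices with smooth obstacles, which contains the example $\Delta$, $\partial_{xx}+2\partial_{yy}$ of \cite{CDS}.

The strategy is as follows. Once $\partial_tu$ is bounded, we freeze the time and bound the penalization term. The triangle inequality between the $g_{ij}$ removes the terms with the wrong sign, a device which we take from the theory of switching systems (Hu and Tang \cite{HT}; Djehiche, Hamad\`ene, Morlais and Zhao \cite{DHMZ}). The Hessian is then a singular integral of bounded functions, and a logarithm remains to be removed. As in Andersson, Lindgren and Shahgholian \cite{ALS}, we follow an averaged Hessian through the scales. As in \cite{SY}, we combine an estimate for a sum of the membranes with the quadratic growth of their distance. In \cite{SY} the sum solves a Poisson equation with H\"older data, whereas here its Laplacian contains $\partial_tu$, which may be discontinuous. The new point is that, for two membranes, the spatial oscillations of $\partial_tu$ are summable over the scales at every point.

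Section 2 contains the assumptions and the bound on the time derivative. In Section 3 we estimate the contact force and prove the optimal regularity. Section 4 shows that the hypotheses are sharp. The construction for three membranes is carried out in the Appendix, where we also state the classical results that we use.

\section{Notations and first results}
We write $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$ for $z_0=(x_0,t_0)$, and $Q_r=Q_r(0,0)$. The symbols $\nabla$ and $D^2$ refer to the space variables, and $W^{2,1}_p$ is the space of functions $\phi$ with $\phi,\nabla\phi,D^2\phi,\partial_t\phi\in L^p$. We fix $\Lambda\ge1$ and $\vartheta\in(0,1)$, and we always assume (H0)--(H2) below.
\begin{enumerate}
\item[\textbf{(H0)}] The $A_i$ are symmetric, $\Lambda^{-1}I\le A_i\le\Lambda I$, $\alpha_i\ge\Lambda^{-1}$, and $\|\alpha_i\|_{C^\vartheta(B_1)}+\|A_i\|_{C^{1,\vartheta}(B_1)}\le\Lambda$.
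\item[\textbf{(H1)}] The norm $\|f\|_*:=\sup_t\|f(\cdot,t)\|_{C^\vartheta(B_1)}+\|\partial_tf\|_{L^{n+1}(Q_1)}$ is finite.
\item[\textbf{(H2)}] \underline{The triangle inequality}: The relation $\cI$ is reflexive and transitive, $g_{ij}\in W^{2,\infty}(B_1)$, $g_{ii}=0$, and $g_{ik}\le g_{ij}+g_{jk}$ whenever $(i,j),(j,k)\in\cI$.
\end{enumerate}

A \emph{solution} of (\ref{sys}) in $Q_1$ is a function $u\in L^2(-1,0;H^1(B_1))^N$ with $\partial_tu\in L^2(Q_1)^N$ such that, for a.e.\ $t$, $u(\cdot,t)\in K$ a.e.\ and
\begin{equation}\label{vi}
\sum_i\int_{B_1}\big(\alpha_i\partial_tu_i\,\phi_i+A_i\nabla u_i\cdot\nabla\phi_i-f_i\phi_i\big)dx\ge0
\end{equation}
for every $\phi\in H^1_0(B_1)^N$ with $u(\cdot,t)+\phi\in K$ a.e. The Cauchy--Dirichlet problem is well posed in this class (Theorem \ref{brezis}). We set
\[
\cN:=\|u\|_{L^2(Q_1)}+\|\partial_tu\|_{L^2(Q_1)}+\|f\|_*+\max_{(i,j)\in\cI}\|g_{ij}\|_{W^{2,\infty}(B_1)}.
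\]
Multiplying $(u,f,g)$ by a positive number preserves the problem, so we take $\cN\le1$ when proving estimates. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n,N,\Lambda,\vartheta$. Finally $q:=1+2/n$, and we recall the parabolic Sobolev inequality (\cite{LSU}, Chapter II): if $\phi$ has compact support in space, then
\begin{equation}\label{sob}
\|\phi\|^2_{L^{2q}}\le C\Big(\sup_t\int\phi^2dx+\iint|\nabla\phi|^2\Big).
\end{equation}

For small $h>0$, put $\bar u=u(\cdot,\cdot-h)$, $v=(u-\bar u)/h$ and $F=(f-f(\cdot,\cdot-h))/h$.

\begin{lem}\label{entropy}
Let $\Phi:\R\to\R$ be convex with $\Phi'$ Lipschitz, and let $\eta\ge0$ be Lipschitz with compact support in $B_1$. Then, for a.e.\ $t\in(-1+h,0)$,
\begin{equation}\label{ent}
\sum_i\int\Big\{\alpha_i\eta\,\partial_t\Phi(v_i)+A_i\nabla v_i\cdot\nabla\big(\eta\Phi'(v_i)\big)\Big\}dx\le\sum_i\int F_i\,\eta\,\Phi'(v_i)\,dx.
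\end{equation}
\end{lem}
\pr Let $\phi_i=\eps\eta\Phi'(v_i)$. We have $\phi_i-\phi_j=\theta_{ij}\{(u_i-u_j)-(\bar u_i-\bar u_j)\}$ with $0\le\theta_{ij}\le\eps\eta\,\mathrm{Lip}(\Phi')/h$, and this bound is at most $1$ for small $\eps$. Hence the differences between the components $i$ and $j$ of $u-\phi$ and of $\bar u+\phi$ are convex combinations of $u_i-u_j$ and $\bar u_i-\bar u_j$. Both vectors therefore lie in $K$. Add (\ref{vi}) at time $t$, tested with $-\phi$, and (\ref{vi}) at time $t-h$, tested with $\phi$. \qed

\begin{thm}\label{time}
Under (H0)--(H2), every solution satisfies $\|\partial_tu\|_{L^\infty(Q_{7/8})}\le C\cN$.
\end{thm}
\pr We run De Giorgi's iteration on all the components at once. Let $h<1/10$, so that $\|v\|_{L^2}+\|F\|_{L^{n+1}}\le\cN$ on $Q_{15/16}$. Let $k_l=1-2^{-l}$, $Q^l=Q_{7/8+2^{-l-4}}$, and
\[
Y_l=\sum_i\iint_{Q^l}\big((v_i-k_l)^+\big)^2,\qquad S_l=\sum_i|Q^l\cap\{v_i>k_{l+1}\}|\le4^{l+1}Y_l.
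\]
Take a standard cutoff $\eta_l$ which equals $1$ on $Q^{l+1}$ and vanishes near the parabolic boundary of $Q^l$, and let $V_l=\sum_i\|\eta_l(v_i-k_{l+1})^+\|_{L^{2q}}$. We use (\ref{ent}) with $\eta_l^2$ and $\Phi(s)=((s-k_{l+1})^+)^2$. By (\ref{sob}) and H\"older's inequality,
\[
V_l^2\le C4^lY_l+CV_l\,S_l^{1-\frac1{n+1}-\frac1{2q}},\qquad Y_{l+1}\le V_l^2S_l^{\frac2{n+2}}.
\]
Thus $Y_{l+1}\le C^{l+1}\big(Y_l^{1+\frac2{n+2}}+Y_l^{1+\frac{2n}{(n+1)(n+2)}}\big)$. If $\cN\le c$, then $Y_l\to0$, that is, $v_i\le1$ in $Q_{7/8}$. The same argument applies to $-v$. We conclude by homogeneity and by letting $h\to0$. \qed

\section{Boundedness of the contact force. Optimal regularity for two membranes.}
From now on we use the following additional assumption.

\medskip\noindent\textbf{(H3)}: There are scalar functions $\beta_i$ such that $A_i(x)=\beta_i(x)A_1(x)$ for all $i$.

\medskip\noindent By (H0) the $\beta_i$ are Lipschitz and lie in $[\Lambda^{-2},\Lambda^2]$. No relation is imposed between the diffusivities $\beta_i/\alpha_i$. We write $L=\dv(A_1\nabla\,\cdot\,)$.

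\begin{thm}\label{force}
Under (H0)--(H3), every solution satisfies, for all $1<p<\infty$,
\[
\|\mu\|_{L^\infty(Q_{3/4})}\le C\cN,\qquad \operatorname*{ess\,sup}_{-9/16<t<0}\|u(\cdot,t)\|_{W^{2,p}(B_{3/4})}\le C_p\,\cN.
\]
\end{thm}
\pr Fix a time at which (\ref{vi}) holds, omit it from the notation, and put $\tilde f_i=f_i-\alpha_i\partial_tu_i$. Then $u$ minimizes $J(y)=\sum_i\int(\frac12A_i\nabla y_i\cdot\nabla y_i-\tilde f_iy_i)$ among the $y\in u+H_0^1(B_1)^N$ with values in $K$. Let $y=y^\eps$ minimize, on the whole of $u+H^1_0(B_1)^N$, the penalized functional
\[
J(y)+\frac1{2\eps}\sum_{(i,j)\in\cI}\int(W_{ij}^+)^2,\qquad W_{ij}:=y_i-y_j-g_{ij}.
\]
Comparison with $u$ shows that the $y^\eps$ are bounded in $H^1$, that their weak limits take values in $K$, and that $J(y^\eps)\le J(u)$. Hence $y^\eps\to u$ strongly in $H^1$. Moreover $y\in H^2_{loc}$ and
\[
-\beta_iLy_i=\tilde f_i+A_1\nabla\beta_i\cdot\nabla y_i+\mu_i^\eps,\qquad \eps\mu_i^\eps:=\sum_{k:(k,i)\in\cI}W_{ki}^+-\sum_{k:(i,k)\in\cI}W_{ik}^+.
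\]
Let $Z=\max_{\cI}W_{ij}$, which is non-negative because $W_{ii}=0$. Consider a point and a pair for which $W_{ij}=Z$. If $(k,i)\in\cI$, then (H2) gives $W_{ki}+W_{ij}\le W_{kj}\le Z$, so $W_{ki}\le0$. Likewise $W_{jk}\le0$ if $(j,k)\in\cI$. Consequently $\mu_i^\eps\le-Z/\eps$ and $\mu_j^\eps\ge Z/\eps$, and
\[
-LW_{ij}+cZ/\eps\le G^\eps:=C(1+|\tilde f|+|\nabla y^\eps|)\quad\mbox{a.e.\ on }\{W_{ij}=Z\}.
\]
The function $Z_s=s\log\sum_\cI e^{W_{ij}/s}$ satisfies $LZ_s\ge\sum_\cI\pi_{ij}LW_{ij}$, where the probability weights $\pi_{ij}$ concentrate on the maximizing pairs as $s\to0$. In the limit we obtain, for every Lipschitz $\eta$ with compact support,
\[
\frac c\eps\int Z|\eta|\le\int G^\eps|\eta|-\int A_1\nabla Z\cdot\nabla|\eta|.
\]
Now $|\mu^\eps|\le CZ/\eps$, while $Z\to0$ weakly in $H^1$ and $\mu^\eps\to\mu$ in $H^{-1}$ as $\eps\to0$. Therefore $\mu$ is a function and
\[
|\mu|\le C(1+|\tilde f|+|\nabla u|)\quad\mbox{a.e.\ in }B_1.
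\]
By Theorem \ref{time}, for a.e.\ $t>-9/16$ this yields $|\dv(A_i\nabla u_i)|\le C(1+|\nabla u|)$ in $B_{7/8}$. Since $\|u(\cdot,t)\|_{L^2}\le C$, Caccioppoli's inequality gives an interior $L^2$ bound for $\nabla u$. After finitely many applications of the interior $W^{2,p}$ estimate and of Sobolev's embedding, $\nabla u$ is bounded in $B_{13/16}$. Both assertions follow. \qed

\medskip
In particular $u$ is continuous in $Q_{3/4}$. Let $\cC$ be the contact set, on which $u_i-u_j=g_{ij}$ for some $(i,j)\in\cI$ with $i\ne j$. In (\ref{vi}) we may take $\phi=\pm\eta(1,\dots,1)$, or any small $\phi$ supported away from $\cC$, or $\phi=\eta\,(u(\cdot,t')-u(\cdot,t))$ with $0\le\eta\le1$. With $\bar\mu=\mu(\cdot,\cdot-h)$, this gives almost everywhere
\begin{equation}\label{mu}
\sum_i\mu_i=0,\qquad \mu=0\ \mbox{ outside }\cC,\qquad(\mu-\bar\mu)\cdot(u-\bar u)\le0.
\end{equation}

We come to the main result of the paper.

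\begin{thm}\label{main}
Let $N=2$ and $n\ge1$. Under (H0)--(H3), every solution satisfies
\[
\|\partial_tu\|_{L^\infty(Q_{1/2})}+\|D^2u\|_{L^\infty(Q_{1/2})}\le C\cN.
\]
\end{thm}
\noindent The proof takes four steps. Fix $z_0=(x_0,t_0)\in Q_{1/2}$, and let $r_0=1/100$ and $Q^-=B_1\times(-5,-4)$. For a function $U$ and $0<r\le r_0$, put $U^r(x,s)=U(x_0+rx,t_0+r^2s)$ and
\[
\osc_r(U):=\iint_{Q^-}\Big|U^r(x,s)-\frac1{|B_1|}\int_{B_1}U^r(y,s)\,dy\Big|\,dx\,ds.
\]
The first two steps establish
\begin{equation}\label{dini}
\int_0^{r_0}\osc_r(\partial_tu_i)\,\frac{dr}r\le C,\qquad i=1,2.
\end{equation}

\step{1} Each difference quotient stays close to one of two extreme values.

For small $h$, the function $v$ is continuous and belongs to $W^{2,1}_{n+1}(Q_{4r_0}(z_0))$. Define
\[
\omega(r)=\sup_{Q_r(z_0)}\max(v_1,v_2)-\inf_{Q_r(z_0)}\min(v_1,v_2),\qquad\delta(r)=\omega(4r)-\omega(r)+r^{\frac n{n+1}}.
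\]
Since $\omega$ is non-decreasing, and bounded by Theorem \ref{time},
\begin{equation}\label{tele}
\int_0^{r_0}\delta(r)\,\frac{dr}r\le\omega(4r_0)\log4+C\le C.
\end{equation}
Fix $r$ and write $\delta=\delta(r)$. We rescale to $Q_4$, keeping the names $v$, $F$, $\cH_i$ for $v^r$, $r^2F^r$ and the rescaled operators. Then $\|F\|_{L^{n+1}(Q_4)}\le\delta$. Let $\underline m=\inf_{Q_4}\min(v_1,v_2)$ and $\overline m=\sup_{Q_4}\max(v_1,v_2)$. We claim that
\begin{equation}\label{wh}
\|\min(v_1,v_2)-\underline m\|_{L^{p_*}(Q^*)}+\|\overline m-\max(v_1,v_2)\|_{L^{p_*}(Q^*)}\le C\delta,
\end{equation}
where $Q^*=B_2\times(-8,-2)$ and $p_*$ is the exponent of Theorem \ref{ks}.

By (\ref{mu}) there is a function $\nu$ such that
\[
\cH_1v_1=F_1+\nu,\qquad\cH_2v_2=F_2-\nu,\qquad\nu\,(v_1-v_2)\le0.
\]
Write the operators in non-divergence form. Let $\cH$ be the operator, with measurable coefficients, which equals $\cH_1$ on $\{v_1<v_2\}$, $\cH_2$ on $\{v_2<v_1\}$, and $\frac12(\cH_1+\cH_2)$ on $\{v_1=v_2\}$. We have $\cH v_1\ge F_1$ on the first set and $\cH v_2\ge F_2$ on the second. On the third the derivatives of $v_1$ and $v_2$ agree a.e., so $\cH v_1=\cH v_2=\frac12(F_1+F_2)$.

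Let $\varrho_\eps$ be smooth and convex with $\varrho_\eps(s)=|s|/2$ for $|s|\ge\eps$. The function $z_\eps=\frac12(v_1+v_2)-\varrho_\eps(v_1-v_2)-\underline m+\eps$ is non-negative, and
\[
\cH z_\eps\ge(\tfrac12-\varrho_\eps')\cH v_1+(\tfrac12+\varrho_\eps')\cH v_2\ge-|F|-(|\cH v_1|+|\cH v_2|)\mathbf 1_{\{0<|v_1-v_2|<\eps\}}.
\]
The last term tends to $0$ in $L^{n+1}$ as $\eps\to0$. Theorem \ref{ks} therefore bounds the first norm in (\ref{wh}) by $C(\inf_{Q_1}\min(v_1,v_2)-\underline m+\delta)$. Applied to $-v$, the same argument bounds the second by $C(\overline m-\sup_{Q_1}\max(v_1,v_2)+\delta)$. The sum of the two bounds is $C(\omega(4r)-\omega(r)+2\delta)$, which proves (\ref{wh}).

\step{2} In the rescaled variables, the following estimate holds:
\begin{equation}\label{grad}
\iint_{Q^-}|\nabla v_i|\le C\delta,\qquad i=1,2.
\end{equation}

We may assume $\ell:=\overline m-\underline m>0$. For $s\in[\underline m,\overline m]$ let $\xi(s)=\delta+(s-\underline m)(\overline m-s)/\ell$, and put $\xi_i=\xi(v_i)$. Then $\xi_i\le\delta+\min(v_i-\underline m,\overline m-v_i)$. As $N=2$, at each point $v_i$ is either the smallest or the largest component. Hence (\ref{wh}) gives
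\begin{equation}\label{start}
\|\xi_i\|_{L^{p_*}(Q^*)}\le C\delta,\qquad i=1,2.
\end{equation}
We raise the exponent by Moser's iteration for small positive powers \cite{M}. We have $\xi''=-2/\ell$ and $(\xi')^2+4(\xi-\delta)/\ell=1$. So $|\xi'|\le1$ and, for $0<p<1$,
\[
-(\xi^p)''=\xi^{p-2}\big\{p(1-p)(\xi')^2+2p\,\xi/\ell\big\}\ge\tfrac12p(1-p)\,\xi^{p-2}.
\]
Let $Q'\Subset Q''\subset Q^*$ be open cylinders and let $\eta\in C_c^\infty(Q'')$ equal $1$ on $Q'$. Apply (\ref{ent}) with $\eta^2$ and $\Phi=-\xi^p$, extended affinely outside $[\underline m,\overline m]$, and integrate from an arbitrary time up to the top of $Q''$. Put $\phi_i=\eta\,\xi_i^{p/2}$. Using Young's inequality and $\xi_i\ge\delta$, we get
\[
\sum_i\Big\{\sup_t\int\phi_i^2+\iint|\nabla\phi_i|^2+\iint\eta^2\xi_i^{p-2}|\nabla v_i|^2\Big\}\le C\sum_i\Big\{\iint_{Q''}\xi_i^p+\iint\frac{|F|}\delta\phi_i^2\Big\},
\]
where $C$ also depends on $p,Q',Q''$. The last integral is at most $\|\phi_i\|^2_{L^{2(n+1)/n}}$. Since $2<2(n+1)/n<2q$, it is absorbed by interpolation and (\ref{sob}). Thus
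\begin{equation}\label{moser}
\sum_i\Big\{\|\xi_i\|^p_{L^{pq}(Q')}+\iint_{Q'}\xi_i^{p-2}|\nabla v_i|^2\Big\}\le C\sum_i\|\xi_i\|^p_{L^p(Q'')}.
\end{equation}
Let $p_0=n/(n+1)$, so that $p_0q=2-p_0$, and fix an integer $l\ge0$ with $p_0q^{-l}\le p_*$. Starting from (\ref{start}), apply (\ref{moser}) with $p=p_0q^{-l},\dots,p_0$ along a fixed decreasing sequence of cylinders from $Q^*$ to $Q^-$. We find
\[
\iint_{Q^-}\xi_i^{2-p_0}\le C\delta^{2-p_0},\qquad\iint_{Q^-}\xi_i^{p_0-2}|\nabla v_i|^2\le C\delta^{p_0},
\]
and (\ref{grad}) follows from the Cauchy--Schwarz inequality.

Back in the original variables, Poincar\'e's inequality gives $\osc_r(v_i)\le C\delta(r)$. Since $v\to\partial_tu$ in $L^1_{loc}$ as $h\to0$, (\ref{tele}) and Fatou's lemma yield (\ref{dini}).

\step{3} Variation of the averaged Hessians.

Let $A_0=A_1(x_0)$ and $\Delta_0=\tr(A_0D^2)$. We choose $\varphi,\Psi\in C_c^\infty(Q^-)$ with $\iint\varphi=1$ and $A_0\nabla\Psi=-x\varphi$. It suffices to take
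\[
\Psi=\Theta(\tfrac12A_0^{-1}x\cdot x)\,\theta(s),\qquad\varphi=-\Theta'(\tfrac12A_0^{-1}x\cdot x)\,\theta(s),
\]
with suitably normalized cutoffs $\Theta,\theta\ge0$, $\Theta$ being non-increasing on $[0,\infty)$. For $U\in W^{2,1}_p$ define
\[
H_r[U]=\iint(D^2U)^r\varphi=r^{-2}\iint U^rD^2\varphi,\qquad\mbox{so that}\quad|H_r[U]|\le Cr^{-2}\sup_{Q_{3r}(z_0)}|U|.
\]
If $U$ is smooth and $X=(D^2U)^r$, integrations by parts in $x$ give
\[
r\frac d{dr}H_r[U]=\iint(x\cdot\nabla X+2s\,\partial_sX)\varphi=\iint\big\{(\Delta_0U)^rD^2\Psi+2s\,(\partial_tU)^rD^2\varphi\big\}.
\]
The equality between the outer terms extends to $W^{2,1}_p$ by approximation. For each $s$, the kernels $D^2\Psi$ and $D^2\varphi$ have zero mean in $x$. Hence
\begin{equation}\label{dH}
\Big|r\frac d{dr}H_r[U]\Big|\le C\big(\osc_r(\Delta_0U)+\osc_r(\partial_tU)\big).
\end{equation}
By (H3) the equation for $u_i$ reads
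\[
\beta_i(x_0)\Delta_0u_i+\mu_i=R_i:=\alpha_i\partial_tu_i-f_i-(\dv A_i)\cdot\nabla u_i-\tr\big((A_i-A_i(x_0))D^2u_i\big).
\]
Theorem \ref{force} with $p=n/(1-\vartheta)$ shows that, uniformly in time, $\nabla u$ is $C^\vartheta$ in space and the mean of $|D^2u|$ over $B_r(x_0)$ is at most $Cr^{\vartheta-1}$. Therefore $\osc_r(R_i)\le C\osc_r(\partial_tu_i)+Cr^\vartheta$, and by (\ref{dini})
\begin{equation}\label{diniR}
\int_0^{r_0}\osc_r(R_i)\,\frac{dr}r\le C.
\end{equation}
The sum $\sigma=\beta_1(x_0)u_1+\beta_2(x_0)u_2$ satisfies $\Delta_0\sigma=R_1+R_2$ by (\ref{mu}). As $|H_{r_0}[\sigma]|\le C$, we deduce from (\ref{dini}), (\ref{dH}) and (\ref{diniR}) that
\begin{equation}\label{sum}
|H_r[\sigma]|\le C,\qquad0<r\le r_0.
\end{equation}

\step{4} The distance $w=u_1-u_2$, and conclusion.

Suppose that $Q_{3r}(z_0)$ contains a point $(x_1,t_1)$ of $\cC$. For some $i\ne j$, the non-negative function $z=g_{ij}-u_i+u_j$ vanishes at this point. We know that $|\partial_tz|\le C$, and that $|Lz(\cdot,t)|\le C$ in $B_{3/4}$ for a.e.\ $t>-9/16$, hence for every such $t$ by continuity. The elliptic Harnack inequality in $B_{12r}(x_1)$ (\cite{GT}, Theorems 8.17 and 8.18) gives $z(\cdot,t_1)\le Cr^2$ in $B_{6r}(x_1)$. Thus $z\le Cr^2$ in $Q_{3r}(z_0)$. Since $D^2g_{ij}$ is bounded, $|H_r[w]|\le C$.

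Let $r_*$ be the supremum of the $r\le r_0$ such that $Q_{3r}(z_0)\cap\cC=\emptyset$, with $r_*=0$ if there is none. The bound $|H_r[w]|\le C$ holds for $r_*<r\le r_0$, and trivially for $r=r_0$. If $r_*>0$, it therefore holds at $r_*$, by continuity in $r$. For $r<r_*$ we have $\mu=0$ in $Q_{3r}(z_0)$, so (\ref{dini}), (\ref{dH}) and (\ref{diniR}) bound the total variation of each $H_r[u_i]$ on $(0,r_*)$. Hence $|H_r[w]|\le C$ for all $r\le r_0$.

Together with (\ref{sum}) this gives $|H_r[u_i]|\le C$. By Lebesgue's differentiation theorem for parabolic cylinders, $H_r[u_i]\to D^2u_i(z_0)$ as $r\to0$ for a.e.\ $z_0$. Theorem \ref{main} is proved. \qed

\begin{rem}
Neither $D^2u$ nor $\partial_tu$ is continuous in general. For (\ref{heat}), the constraint $u_1\ge u_2$ and $f=(-1,1)$, one solution is $u_1=(x_1^+)^2/(2d_1)$, $u_2=-(x_1^+)^2/(2d_2)$, and another is $u_1=-u_2=(-t-\frac18)^+$.
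\end{rem}

\section{The sharpness of the assumptions}
For two identical operators, the estimate of Theorem \ref{main} also holds with moving obstacles of class $W^{2,1}_\infty$, because $u_1-u_2$ solves a scalar obstacle problem. We first show that with different operators one can give up neither (H3) nor the independence of time.

\begin{prop}\label{ex}
Let $N=2$ and $f=0$, with the single constraint $u_1-u_2\ge\psi$.

(i) If $A_1$ and $A_2$ are constant and not proportional, there are $\psi\in W^{2,\infty}(B_1)$ and a stationary solution for which $\mu$ and $D^2u$ are unbounded near the origin.

(ii) For the operators (\ref{heat}), there are $\psi\in W^{2,1}_\infty(Q_1)$ and a solution for which $\mu$ and $\partial_tu$ are unbounded near the origin.
\end{prop}
\pr (i) Here $n\ge2$. Let $L_i=\tr(A_iD^2)$, with symbol $a_i(\xi)=A_i\xi\cdot\xi$. The definite form $a_1+a_2$ is irreducible over $\R$ and divides neither $a_1$ nor $a_2$, so it does not divide $a_1a_2$. For the scalar product $\langle S,P\rangle=S(\partial)P$ on quartic forms, the multiples of $a_1+a_2$ form the orthogonal complement of $\ker(L_1+L_2)$. Hence there is a quartic form $P$ with $(L_1+L_2)P=0$ and $L_1L_2P=1$. Set
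\[
V=P\log(\eps|x|),\qquad u_1=L_2V,\qquad u_2=-L_1V,\qquad\psi=u_1-u_2=(L_1+L_2)V.
\]
The logarithm cancels in $\psi$, which is homogeneous of degree $2$ and smooth outside $0$. Thus $\psi\in W^{2,\infty}$. Moreover $u\in W^{2,2}$ and $\mu_1=-\mu_2=-L_1L_2V=-\log(\eps|x|)+O(1)$, where $O(1)$ does not depend on $\eps$. For small $\eps$ we have $\mu_1\ge0$ in $B_1$, so $u$ is a solution.

(ii) Let $P$ be a polynomial, parabolically homogeneous of degree $4$, with $(\cH_1+\cH_2)P=0$ and $\partial_t^2P=1$. On the kernel of $\cH_1+\cH_2$ we have $\cH_1=-\cH_2=b\,\partial_t$ with $b=(d_2-d_1)/(d_1+d_2)$. Put $\mathfrak l=\log(\eps(t^2+|x|^4))$, $V=P\,\mathfrak l$, $u_1=\cH_2V$, $u_2=-\cH_1V$ and $\psi=u_1-u_2$. As before $\psi\in W^{2,1}_\infty$, while $\mu_1=-\mu_2=-b^2\mathfrak l+O(1)\ge0$ for small $\eps$, and $\partial_tu_1=-b\,\mathfrak l+O(1)$. \qed

\medskip
Theorem \ref{main} and Proposition \ref{ex}(i) give the following characterization.

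\begin{cor}\label{iff}
Let $\cH_1,\cH_2$ have constant coefficients. The Hessian is locally bounded for every solution with data satisfying (H1)--(H2) if and only if $A_2$ is a multiple of $A_1$. The same equivalence holds for the contact force.
\end{cor}

The assumption $N=2$ was essential for (\ref{start}). It cannot be removed.

\begin{thm}\label{three}
Let $n\ge3$, $\cH_1=\cH_3=\partial_t-\Delta$ and $\cH_2=\partial_t-2\Delta$. There exist $\psi_1,\psi_2\in W^{2,\infty}(B_1)$, a source $f$ satisfying (H1), and a solution of (\ref{sys}) with the constraints
\[
u_1-u_2\ge\psi_1(x),\qquad u_2-u_3\ge\psi_2(x),
\]
such that $D^2u_1$, $D^2u_2$ and $D^2u_3$ are unbounded in every cylinder $Q_r$.
\end{thm}
\noindent These constraints satisfy (H2), with $g_{21}=-\psi_1$, $g_{32}=-\psi_2$ and $g_{31}=-\psi_1-\psi_2$. The proof is given in Appendix (A1). It rests on the fact that a brief contact, away from the origin, is felt at the origin almost only by the membrane which diffuses faster. The middle membrane can thus shuttle between the two others, change its own Hessian at almost no cost to them, and then pass the change on.

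\section{Conclusion}
For two membranes with proportional diffusion matrices and arbitrary diffusivities, we have obtained the optimal regularity in every dimension. For any number of membranes the time derivative and the contact force remain bounded. Within the class of $C^{1,1}$ obstacles, each structural hypothesis of Theorem \ref{main} is needed: the proportionality of the matrices, the independence of the obstacles of time, and the restriction to two membranes. Our counterexamples do not apply to smooth obstacles, and whether these hypotheses can then be relaxed is not addressed here.

\section{Appendix}
\noindent\textbf{(A1): Proof of Theorem \ref{three}}

\medskip
Let $\rho_0=1/32$, let $G_d$ be the heat kernel of $\partial_t-d\Delta$ for $d=1,2$, and put $E_e=e\otimes e-I/n$ for a unit vector $e$. Matrices carry the Frobenius norm. Here $c$ and $C$ depend only on $n$.

\step{1} A building block.

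Let $0<\gamma\le1$ and $\tau>0$ satisfy $\rho:=\sqrt{\gamma\tau}\le\rho_0$. We claim that there is a bounded function $\lambda\ge0$, radial about $e$ and supported in $\bar B_\rho(e)\times[-\tau,0]$, whose potentials $\zeta_d=G_d*\lambda$ satisfy, for $t\le0$,
\begin{gather}
\zeta_1+\zeta_2\ge\gamma(t+\tau)-|x-e|^2,\quad\mbox{with equality where }\lambda>0,\label{b1}\\
0\le\partial_t\zeta_d\le\gamma\min(1,\rho_0/|x-e|),\qquad0\le\zeta_d\le\rho^2\min(1,\rho_0/|x-e|).\label{b2}
\end{gather}
Let $0\le\chi\le1$ be a cutoff, radial about $e$ and equal to $1$ on $B_1(e)$. By Theorem \ref{brezis} we can solve, in $\R^n\times(-\tau,0)$, the problem with operators $\cH_1,\cH_2$, constraint $U_2-U_1\le|x-e|^2$, sources $(0,\cH_2(\gamma(t+\tau)\chi))$ and zero initial data. By uniqueness the solution is radial about $e$. We extend it by $(0,\gamma(t+\tau)\chi)$ for $t<-\tau$. By Theorem \ref{force}, its force is $(\lambda,-\lambda)$ with $\lambda\ge0$ locally bounded.

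The functions $\zeta_1=U_1$ and $\zeta_2=\gamma(t+\tau)\chi-U_2$ have finite energy, vanish for $t\le-\tau$, and solve $(\partial_t-d\Delta)\zeta_d=\lambda$. Hence they are non-negative, and contact is possible only where $|x-e|^2\le\gamma(t+\tau)$. This gives the support of $\lambda$, the representation $\zeta_d=G_d*\lambda$, and (\ref{b1}).

By (\ref{b1}), the pair $(\zeta_1,\gamma(t+\tau)-\zeta_2)$ solves the problem with the same constraint and the constant sources $(0,\gamma)$. Apply Lemma \ref{entropy} to it with $\Phi=\mathrm{dist}(\cdot,[0,\gamma])^2$ and $\eta\uparrow1$. Then $\sum_i\int\Phi(v_i)dx$ is non-increasing and vanishes for $t\le-\tau$. So the backward difference quotients of $\zeta_d$ lie in $[0,\gamma]$. They are caloric outside $\bar B_{\rho_0}(e)$, where $\gamma\rho_0/|x-e|$ is a supersolution because $n\ge3$. The maximum principle gives the first bound in (\ref{b2}), and the second follows by integration in time.

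Let $a_d=\partial_t\zeta_d(0,0)$. By symmetry the trace-free part of $D^2\zeta_d(0,0)$ has the form $\kappa_dE_e$. The numbers $a_d,\kappa_d$ do not depend on $e$. By (\ref{b2}) and interior estimates,
\begin{equation}\label{b3}
0\le a_d\le\gamma/32,\qquad\kappa_d\le C_0,\qquad|\nabla\zeta_d|+|D^2\zeta_d|\le C\ \mbox{ outside }B_{1/4}(e).
\end{equation}
With $y^\perp$ the part of $y$ orthogonal to $e$, differentiation of the kernel gives
\[
a_d=\iint\lambda(y,-s)G_d(y,s)\frac{|y|^2-2nds}{4ds^2},\qquad\kappa_d=\iint\lambda(y,-s)G_d(y,s)\frac{(y\cdot e)^2-\frac{|y^\perp|^2}{n-1}}{4d^2s^2}.
\]
Let $I_d=\iint\lambda(y,-s)G_d(y,s)s^{-2}$. Then $cI_d\le\kappa_d\le CI_d$ and $a_d\le CI_d$. If $\tau\le1/(8n)$, we also have $a_d\ge cI_d$. We use two kinds of blocks.

\smallskip\noindent\emph{Short blocks.} We have $G_1/G_2=2^{n/2}\exp(-|y|^2/8s)$. Given $\eps>0$, we can therefore fix $\tau=\tau(\eps)\le\min(\rho_0^2,1/(8n))$ so that, for all $\gamma\le1$,
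\begin{equation}\label{short}
a_1+\kappa_1\le\eps a_2,\qquad\kappa_2\ge c\,a_2,\qquad a_2\ge c(\eps)\gamma^{1+n/2}.
\end{equation}
For the last inequality, integrate (\ref{b1}) at $t=-\tau/2$ over $B_{\rho/2}(e)$. This shows that the mass of $\lambda$ in $\{t<-\tau/2\}$ is at least $c\rho^{n+2}$.

\smallskip\noindent\emph{Long blocks.} If $\gamma\le\rho_0^2/8$ we may take $\tau=\rho_0^2/\gamma\ge8$. Then
\begin{equation}\label{long}
\kappa_1\ge c_0>0.
\end{equation}
Indeed, let $-2<t<-1$ and $\zeta=\zeta_1+\zeta_2$. By (\ref{b1}) and (\ref{b2}) we have $\zeta\ge\rho_0^2/2$ on $B_{\rho_0/2}(e)$, $\zeta\le\rho_0^2/4$ on $\partial B_{1/4}(e)$, and $-\Delta\zeta\le\frac32\lambda$. Testing with the Green potential in $B_{1/4}(e)$ of the indicator of $B_{\rho_0/2}(e)$, we get $\int\lambda(y,t)dy\ge c$ for a.e.\ such $t$. Hence $I_1\ge c$.

\step{2} Insertion of a block.

Put $w_k=u_k-u_{k+1}$ for $k=1,2$. A \emph{configuration} is a triple $(u,f,\psi)$, with $u\in W^{2,1}_2(Q_1)$, $\|f\|_*<\infty$ and $\psi\in W^{2,\infty}(B_1)$, such that:
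\begin{enumerate}
\item[(a)] $w_k\ge\psi_k$, and $\mu=(\lambda_1,\lambda_2-\lambda_1,-\lambda_2)$ with $\lambda_k\ge0$ and $\lambda_k(w_k-\psi_k)=0$;
\item[(b)] for some $\delta>0$, on $B_\delta\times[-1,0]$ the function $u$ is smooth, $\mu=0$ and $\partial_tw_k<0$; moreover $\psi_k=w_k(\cdot,0)$ in $B_\delta$ and $f=0$ in $Q_\delta$.
\end{enumerate}
By (a), $u$ is a solution. The \emph{state} of the configuration consists of the numbers $m_i=\partial_tu_i(0,0)$ and of the trace-free parts $P_i$ of $D^2u_i(0,0)$. We shall always have $0\le m_1<m_2<m_3\le1$.

Choose $j\in\{1,2\}$ and a block with $\gamma=m_{j+1}-m_j$. We construct a new configuration $(u',f',\psi')$ whose state is obtained by adding to $(m_1,m_2,m_3)$ and $(P_1,P_2,P_3)$ the increments
\begin{equation}\label{state}
\begin{array}{llll}
(a_1,-a_2,0)&\mbox{and}&(\kappa_1,-\kappa_2,0)E_e&\mbox{if }j=1,\\
(0,a_2,-a_1)&\mbox{and}&(0,\kappa_2,-\kappa_1)E_e&\mbox{if }j=2.
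\end{array}
\end{equation}
By (\ref{b3}) this preserves the inequalities between the $m_i$. The functions $u,f$ will change only in $Q_s$, and $\psi$ only in $B_s$. The quantities $s$, $\|u'-u\|_{W^{2,1}_2}$ and $\|f'-f\|_*$ will be as small as we please, and
\begin{equation}\label{obst}
\|D^2\psi'\|_{L^\infty(B_s)}\le C(1+|P_1-P_2|+|P_2-P_3|).
\end{equation}

Let $T_i=u_i(0,0)+\nabla u_i(0,0)\cdot x+\frac12D^2u_i(0,0)x\cdot x+m_it$, so that $\cH_iT_i=0$. Let $\Xi=(\zeta_1,-\zeta_2,0)$ if $j=1$ and $\Xi=(0,\zeta_2,-\zeta_1)$ if $j=2$, and put $\Xi_r=r^2\Xi(x/r,t/r^2)$. Let $\chi_s$ be a parabolically rescaled cutoff, equal to $1$ on $Q_{s/2}$ and vanishing outside $Q_s$ and near its parabolic boundary. We choose first $s<\delta$ small, then $r$ small with $r\le s/8$ and $\tau r^2\le s^2/4$, and we set
\[
u'=u+\chi_s(T-u+\Xi_r),\qquad\lambda_j'=\lambda_j+\lambda(x/r,t/r^2).
\]
The other $\lambda_k$ is unchanged, and $f_i'=\cH_iu_i'-\mu_i'$. Then
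\[
f_i'-f_i=[\cH_i,\chi_s](T-u+\Xi_r)_i.
\]
The contribution of $T-u$ is $O(s)$, with gradient $O(1)$ and time derivative $O(1/s)$. Its $\|\cdot\|_*$ norm is thus $O(s^{1-\vartheta}+s^{1/(n+1)})$. The time derivative and the Hessian of $\chi_s(T-u)$ are $O(s)$. For fixed $s$, as $r\to0$, $\Xi_r$ tends to $0$ in $W^{2,1}_2(Q_s)$. It also tends to $0$ with all its derivatives on $Q_s\setminus Q_{s/2}$, by the Gaussian decay of $\zeta_d$. The required smallness follows.

Next we have, for $k=1,2$,
\begin{equation}\label{mono}
\partial_tw_k'<0\quad\mbox{in }\big(B_s\times[-1,0]\big)\setminus\big(B_{r/4}(re)\times[-s^2/4,0]\big).
\end{equation}
Outside $Q_{s/2}$ this holds because $\partial_t(w_k'-w_k)$ is small. In $Q_{s/2}$ we have $u'=T+\Xi_r$. There (\ref{b2}) gives $\partial_tw_j'\le-\gamma+\gamma/4$ outside $B_{r/4}(re)$, while the other difference receives the non-increasing term $-r^2\zeta_2(x/r,t/r^2)$.

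Let $\ell_k=(T_k-T_{k+1})(\cdot,0)$, and put
\[
b_j=\ell_j+r^2\rho^2-|x-re|^2,\qquad b_k=\ell_k-r^2\rho^2\quad(k\ne j).
\]
By (\ref{b1}) and (\ref{b2}), $w_k'\ge b_k$ in $B_{r/2}(re)\times[-s^2/4,0]$ for both $k$, and $w_j'=b_j$ where the new force is positive. By (\ref{mono}) the inequalities persist for $t<-s^2/4$. Let $0\le\theta\le1$ be a cutoff at scale $r$, equal to $1$ on $B_{r/4}(re)$ and supported in $B_{r/2}(re)$. In $B_s$ define
\[
\psi_k'=\theta b_k+(1-\theta)w_k'(\cdot,0).
\]
This agrees with $\psi_k$ near $\partial B_s$. By (\ref{mono}) we have $\psi_k'\le w_k'$ at all times. So (a) holds, and (b) holds with $\delta'=r/4$.

Finally $|D^2\ell_k|\le|P_k-P_{k+1}|+C$, since $|\Delta T_i|\le1$. By (\ref{b3}), the Hessian of $w_k'(\cdot,0)-\ell_k$ is at most $C$ in $B_s\setminus B_{r/4}(re)$. On the support of $\nabla\theta$, the function $b_k-w_k'(\cdot,0)$ is at most $Cr^2$ in absolute value and its gradient at most $Cr$. This proves (\ref{obst}).

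\step{3} Choice of the blocks.

If $X$ is symmetric and trace-free, then $X$ and $-X$ each have an eigenvalue at least $|X|/n$. Given $0\le\kappa\le C_0$ and a sign, we can thus choose $e$ with $|X\pm\kappa E_e|^2\le|X|^2-2\kappa|X|/n+\kappa^2$. With $R=(n+1)C_0$, this choice gives
\begin{equation}\label{steer}
|X\pm\kappa E_e|\le|X|-\frac\kappa{2n}\ \mbox{ if }|X|\ge nC_0,\qquad|X\pm\kappa E_e|\le R\ \mbox{ if }|X|\le R.
\end{equation}
We say that an insertion \emph{steers $P_i$ towards $M$} if $e$ is chosen in this way for $X=P_i-M$ and the increment of $P_i$ in (\ref{state}).

We start with $m=(0,\frac12,1)$, $u_i=m_i(t+|x|^2/(2nd_i))$ where $(d_1,d_2,d_3)=(1,2,1)$, $f=0$ and $\psi_k=w_k(\cdot,0)$. Thus $P_i=0$. The target is initially $M=0$, and $M_0$ is a fixed trace-free symmetric matrix of norm $1$. We proceed in rounds $l=1,2,\dots$, with $\eps_l=2^{-l}\rho_0^2/8$. In odd rounds we use $j=1$ and put $i=1$; in even rounds we use $j=2$ and put $i=3$. Round $l$ consists of three operations.
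\begin{enumerate}
\item[(1)] As long as $|m_2-m_i|>\eps_l$, insert a short block with $\eps=\eps_l$, steering $P_2$ towards $M$.
\item[(2)] If now $|P_2-M|\le R<|P_i-M|$, insert one long block, steering $P_i$ towards $M$.
\item[(3)] If $P_1,P_2,P_3$ are all within distance $R$ of $M$, replace $M$ by $M+M_0$.
\end{enumerate}
By (\ref{short}), operation (1) stops after finitely many insertions. The corresponding $a_2$ add up to at most $1$, so $m_i$ and $P_i$ move by at most $\eps_l$ during (1). In (2) we have $\gamma\le\eps_l$, so a long block is available, and it moves $m_i$ by at most $\eps_l$. Hence $m_1\le1/8$ and $m_3\ge7/8$ throughout. In each round $l\ge2$, operation (1) therefore moves $m_2$ by at least $1/2$, and by (\ref{short}) its $\kappa_2$ add up to at least $c$.

The target changes infinitely often. Suppose instead that it is eventually constant. By (\ref{long}) and (\ref{steer}), each long block then decreases $|P_1-M|+|P_3-M|$ by at least $c_0/(2n)$, while all the short blocks together increase this sum by at most $1$. So there are finitely many long blocks. After the last one, (\ref{steer}) shows that $P_2$ comes within distance $R$ of $M$ in finitely many rounds and stays there. In each later round no long block is inserted, so the round ends with $|P_i-M|\le R$, and $P_i$ does not move in the next round. Thus (3) changes the target, a contradiction.

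Just after a change of target, the three distances $|P_k-M|$ are at most $R+1$. Until the next change, the same estimates keep them below $R+2+C_0$. Consequently $P_1-P_2$ and $P_2-P_3$ stay bounded, while $|P_k|\to\infty$ for $k=1,2,3$.

\step{4} Passage to the limit.

Let $(u^\nu,f^\nu,\psi^\nu)$ be the successive configurations, and let $s_\nu$ be the radius used to pass from $\nu$ to $\nu+1$. We choose the $s_\nu$ decreasing, with
\[
s_\nu+\|u^{\nu+1}-u^\nu\|_{W^{2,1}_2}+\|f^{\nu+1}-f^\nu\|_*\le2^{-\nu},\qquad|D^2u^\nu-D^2u^\nu(0,0)|\le1\ \mbox{ in }Q_{2s_\nu}.
\]
Then $u^\nu\to u$ in $W^{2,1}_2(Q_1)$ and $f^\nu\to f$ in the norm $\|\cdot\|_*$. By (\ref{obst}) and Step 3, the $\psi^\nu$ are bounded in $W^{2,\infty}(B_1)$. All the sequences are eventually constant on each set $\{|x|\ge\eps\}$. Hence $\psi^\nu$ converges to some $\psi\in W^{2,\infty}(B_1)$, and $(u,f,\psi)$ satisfies (a). So $u$ is a solution. On $Q_{2s_\nu}\setminus Q_{s_\nu}$ we have $u=u^\nu$, and there $|D^2u_k|\ge|P_k^\nu|-1$, which tends to infinity. \qed

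\bigskip\noindent\textbf{(A2): Two classical results}

\begin{thm}[\cite{B}, Th\'eor\`eme 3.6]\label{brezis}
Let $\mathcal E$ be a proper, convex and lower semicontinuous function on a Hilbert space $H$. If $\mathcal E(U_0)<\infty$ and $f\in L^2(0,T;H)$, then the problem $U'+\partial\mathcal E(U)\ni f$, $U(0)=U_0$, has a unique solution with $U'\in L^2(0,T;H)$, and $\mathcal E(U(t))$ is bounded on $[0,T]$.
\end{thm}
\noindent We apply it to the Dirichlet energy, set equal to $+\infty$ on the functions that violate the constraint.

The second result is the weak Harnack inequality of Krylov and Safonov. It is usually stated for one particular pair of cylinders. The version below follows by the standard chaining argument.

\begin{thm}[\cite{KS}; \cite{L}, Chapter VII]\label{ks}
Let $\cH=\alpha\partial_t-\tr(AD^2)-b\cdot\nabla$ have measurable coefficients in $Q_4$, with $\Lambda^{-1}\le\alpha\le\Lambda$, $\Lambda^{-1}I\le A\le\Lambda I$ and $|b|\le\Lambda'$. There are $p_*>0$ and $C$, depending only on $n,\Lambda,\Lambda'$, such that every non-negative $z\in W^{2,1}_{n+1}(Q_4)$ with $\cH z\ge-|F|$ a.e.\ satisfies
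\[
\|z\|_{L^{p_*}(B_2\times(-8,-2))}\le C\Big(\inf_{Q_1}z+\|F\|_{L^{n+1}(Q_4)}\Big).
\]
\end{thm}

\end{document}
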